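\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hb}{\hat\beta}
\newcommand{\hg}{\hat\gamma}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\sB}{\mathsf B}
\newcommand{\ii}{\mathrm i}

\title{\textbf{Optimal Inference in High-Dimensional\\ Linear Mediation Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the indirect effect in a linear mediation model with many mediators, many confounders and no sparsity. For Gaussian errors with known covariance, Lahiry, Mukherjee and Sur recently proved a central limit theorem for a cross-fitted ridge estimator. We construct a full-sample estimator with strictly smaller limiting variance, and we prove that this variance is the exact local minimax constant. The estimator tunes itself, does not use the outcome noise level, and allows the confounders to number more than half the sample size. After an explicit correction for skewness, the same limit holds for non-Gaussian errors when the individual effects are weak.

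When the mediator covariance is unknown, we determine the minimax risk up to constants for every number of mediators. This extends a rate of Lu for linear regression to the critical window, where the risk exceeds the parametric one by a logarithm, and to diverging aspect ratios.
\end{abstract}

\section{Introduction}

In omics and imaging studies an exposure may act on an outcome through thousands of intermediate variables, each of which carries only a small part of the effect. A standard model for $m$ such observations is
\begin{equation}\label{model}
Y_i=\theta^\top M_i+\theta_AA_i+\theta_C^\top C_i+D_i,\qquad
M_i=\beta A_i+\beta_CC_i+E_i .
\end{equation}
Here $A_i\in\R$ is the exposure, $M_i\in\R^p$ contains the mediators and $C_i\in\R^d$ the confounders. The errors $D_i$ and $E_i$ have variance $\sigma_D^2$ and covariance $V$.

\subsection{The mediation effect}

Our target is the \emph{global mediation effect} $\gamma=\beta^\top\theta$, which is the indirect effect of the exposure under the usual identification assumptions \cite{IKT}. We ask how accurately $\gamma$ can be estimated when $p$ and $d$ grow with $m$ and neither $\beta$ nor $\theta$ is sparse.

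\subsection{Earlier work on non-sparse models}

Debiasing methods for $\gamma$ have usually required sparsity, as in \cite{ZWZ}. Lahiry, Mukherjee and Sur \cite{LMS} removed this requirement. They estimate $\beta$ by least squares on one half of the sample, estimate $\theta$ by a rescaled partial ridge regression on the other half, and cross-fit. Their main result \cite[Theorems 3.1 and 3.2]{LMS} is asymptotic normality at rate $\sqrt m$ when the errors are Gaussian, $V$ and $\sigma_D^2$ are known, and $\lim d/m<1/2$. They match an efficiency bound only in the limit of vanishing aspect ratios, and they leave open the cases of larger $d$, non-Gaussian errors and unknown $V$.

For a single regression with known design covariance, debiasing without sparsity is studied in \cite{BZ,CLM} and moment estimation of signal and noise in \cite{Dicker}. Ridge regression that leaves the direction of interest unpenalized, which we use, is familiar from mixed models and from \cite{AKK}.

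For unknown covariance, Kong and Valiant \cite{KV} combined polynomial approximation with $U$-statistics to estimate the explained variance; see also \cite{CLM}, and \cite{VG} for an impossibility result. The closest result is that of Lu \cite{Lu}. For a linear functional of the regression vector from $n$ observations, with $1<\liminf p/n\le\limsup p/n<\infty$, he shows that the minimax risk has order $n^{-\alpha}$, where $\alpha<1$ is an explicit ratio of elliptic integrals.

\subsection{Challenges}

Each fold in \cite{LMS} spends $d+1$ degrees of freedom on the exposure and confounders, and each estimate sees only half of the data. Cross-fitting does not recover these losses. Avoiding the split is easy for Gaussian errors. For other errors it makes the estimates of $\beta$ and $\theta$ dependent, and this creates a bias as large as the standard error. For unknown $V$, the difficulty is to obtain bounds that remain sharp as the aspect ratio tends to one or to infinity.

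\subsection{Our contributions}

Let $N=m-d-1$.
\begin{enumerate}
\item For known $V$ we give an asymptotically normal estimator of $\gamma$ and a consistent estimator of its variance (Theorem~\ref{thm:clt}). The variance is strictly below that of \cite{LMS} for every value of their tuning parameter (Proposition~\ref{prop:compare}).
\item We prove that this variance is the exact local minimax constant (Theorem~\ref{thm:eff}).
\item We identify and remove the bias caused by non-Gaussian errors. For dense signals the Gaussian limit is then universal, with no further condition on the design (Theorem~\ref{thm:univ}).
\item For unknown $V$ we find the order of the minimax risk for all $p$ (Theorem~\ref{thm:unknown}). In particular, the parametric rate is attainable if and only if $\limsup p/N<1$.
\end{enumerate}

\subsection{Outline and notation}

Sections~\ref{sec:setup} and~\ref{sec:main} give the setup and results. Section~\ref{sec:num} evaluates the formulas in an example, and Section~\ref{sec:outline} outlines the proofs, which are in the appendices. The norm $\|\cdot\|$ is the Euclidean or operator norm. We write $Z=O_*(b)$ if $\|Z\|_{L^k}\le C_kb$ for every $k$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on the fixed parameters of the statement concerned. Auxiliary symbols are local to each proof.

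\section{Preliminaries}\label{sec:setup}

\subsection{Setup and assumptions}

Stack the observations as rows of $Y,M,D,E$ and $B=[A\;C]$. We treat $B$ as deterministic and of full column rank; a random design independent of the errors is handled by conditioning. The coefficients $\theta_A,\theta_C,\beta_C$ are unrestricted. Some rank condition is necessary: if $A$ lies in the column space of $C$, then $\beta$ is not identified given $B$.

Let the columns of $U\in\R^{m\times N}$ be an orthonormal basis of the orthogonal complement of the column space of $B$. Put $P=UU^\top$, $w=B(B^\top B)^{-1}e_1$ and $r=\|w\|^2$, so that $U^\top w=0$. Our estimators use the statistics
\begin{equation}\label{reduced}
\hb=M^\top w=\beta+E^\top w,\qquad X=U^\top M=U^\top E,\qquad y=U^\top Y=X\theta+\delta,
\end{equation}
where $\delta=U^\top D$. If $E$ is Gaussian, then $X$ has i.i.d.\ $N(0,V)$ rows, and $\hb\sim N(\beta,rV)$ is independent of $(X,y)$.

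When $V$ is known we whiten the mediators, which leaves $\gamma$ unchanged, and take $V=I$. The following assumptions refer to that case.

\begin{assumption}\label{A1}
$N\to\infty$, $p/N\to c\in(0,\infty)$ and $Nr\to\tau\in(0,\infty)$.
\end{assumption}

\begin{assumption}\label{A2}
The rows of $E$ are i.i.d.\ and have independent coordinates with mean zero and variance one. The entries of $D$ are i.i.d., independent of $E$, with mean zero and fixed unknown variance $\sigma_D^2>0$. For each $k$, the $k$th moments of all these entries are uniformly bounded.
\end{assumption}

\begin{assumption}\label{A3}
$\|\beta\|^2\to\fb$, $\|\theta\|^2\to\ft$ and $\gamma\to\fg$, with $\fb,\ft\in[0,\infty)$.
\end{assumption}

\section{Main Results}\label{sec:main}

\subsection{Inference for the global mediation effect}

For $\rho\ge0$ define
\begin{equation}\label{est}
H_\rho=\Big(I_N+\frac\rho NXX^\top\Big)^{-1},\qquad
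\hg_\rho=\|\hb\|^2\,\frac{(X\hb)^\top H_\rho\,y}{(X\hb)^\top H_\rho\,X\hb}.
\end{equation}
Thus $\hg_\rho$ is the inner product of $\hb$ with a ridge estimate of $\theta$, multiplied by a \emph{random} correction factor. Ratios with zero denominator are set to zero. Let $q_\rho\in(0,1]$ and $\chi_\rho$ be given by
\begin{equation}\label{mp}
q_\rho+\frac pN\rho\chi_\rho=1,\qquad \chi_\rho=\frac{q_\rho}{1+\rho q_\rho}.
\end{equation}
The estimator is computed in three steps.
\begin{enumerate}
\item Solve $\hat t+\hat\sigma_D^2=\|y\|^2/N$ and $\chi_1\hat t+q_1\hat\sigma_D^2=y^\top H_1y/N$ for $(\hat t,\hat\sigma_D^2)$.
\item Put $\hat s=(\hat t-\hg_0^2/\|\hb\|^2)_+$ and $\hat\rho=\min\{N\hat s/(p\hat\sigma_D^2),\log N\}$, with $\hat\rho=0$ if $\hat\sigma_D^2\le0$.
\item Return $\hg=\hg_{\hat\rho}$ and $\hat\sigma_*^2=Nr\hat t+\|\hb\|^2\hat\sigma_D^2/q_{\hat\rho}$.
\end{enumerate}
Let $v(c,s)$ be the positive solution of $v=\sigma_D^2+csv/(s+cv)$. It is nondecreasing in $c$ and $s$. Define
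\begin{equation}\label{var}
\sigma_*^2=\tau\ft+(\fb+c\tau)\,v(c,s_*),\qquad s_*=\ft-\frac{\fg^2}{\fb+c\tau}.
\end{equation}

\begin{theorem}\label{thm:clt}
Under Assumptions \ref{A1}--\ref{A3}, $\hat\sigma_*^2\to\sigma_*^2$ in probability. If in addition $E$ is Gaussian, then
\[
\sqrt N(\hg-\gamma)\xrightarrow{d}N(0,\sigma_*^2).
\]
\end{theorem}

No estimator can do better. Let $\mathcal N_\eta$ be the set of parameters for which $\|\beta\|^2$, $\|\theta\|^2$ and $\gamma$ lie within $\eta$ of $\fb$, $\ft$ and $\fg$.

\begin{theorem}\label{thm:eff}
Let Assumption~\ref{A1} hold, let $E$ and $D$ be Gaussian with $V=I$, and let $\fb,\ft\ge0$ and $\fg^2\le\fb\ft$. Then
\[
\lim_{\eta\downarrow0}\liminf_{N\to\infty}\inf_{\tilde\gamma}\sup_{\mathcal N_\eta}N\,\E(\tilde\gamma-\gamma)^2
=\lim_{\eta\downarrow0}\limsup_{N\to\infty}\sup_{\mathcal N_\eta}N\,\E(\hg-\gamma)^2=\sigma_*^2 .
\]
The infimum is over all estimators based on $(Y,M,B)$, including those that use $\sigma_D^2$.
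\end{theorem}

We now compare with \cite{LMS}. In their setting $\sigma_D^2=1$, $p/m\to\fs_1$ and $d/m\to\fs_2<1/2$, and the quantity $(m/2)\,e_1^\top(B_a^\top B_a)^{-1}e_1$ formed from a half-sample design $B_a$ converges to a constant $f_5$. Write $\sigma_{\rm cf}^2(\kappa_1)$ for the limiting variance of their $\sqrt m$-normalized cross-fitted estimator with penalty $\kappa_1$. On that scale our variance is $\sigma_*^2/(1-\fs_2)$.

\begin{proposition}\label{prop:compare}
Under the assumptions of \cite[Theorem 3.2]{LMS}, $Nr$ is bounded away from zero in probability and $Nr\le(1-\fs_2)f_5+o_P(1)$. Hence $\sqrt N(\hg-\gamma)/\hat\sigma_*\to N(0,1)$ in distribution. Put $c_1=2\fs_1/(1-2\fs_2)$ and $\sB_1=\fb+2\fs_1f_5$. For every $\tau\le(1-\fs_2)f_5$,
\[
\frac{\sigma_*^2}{1-\fs_2}<f_5\ft+\frac{\sB_1}{1-2\fs_2}\,v\Big(c_1,\ft+\frac{\fg^2}{\sB_1}\Big)=\min_{\kappa_1>0}\sigma_{\rm cf}^2(\kappa_1).
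\]
\end{proposition}

\subsection{Non-Gaussian errors}

Let $x_j$ be the $j$th column of $X$, and put $\kappa_{3,j}=\E E_{1j}^3$, $\lambda_B=\sum_iw_iP_{ii}$, $\mu=\gamma/(\|\beta\|^2+pr)$ and $\hat\mu=\hg/\|\hb\|^2$. Define
\begin{equation}\label{corr}
\hg^{\rm c}=\hg-\frac{1}{1+\hat\rho q_{\hat\rho}}\sum_{j=1}^p\Big(\frac{\|x_j\|^2}N-1\Big)\hb_j\,\frac{x_j^\top(y-\hat\mu X\hb)}N .
\end{equation}

\begin{theorem}\label{thm:univ}
Let Assumptions \ref{A1}--\ref{A3} hold and let $\|\beta\|_\infty+\|\theta\|_\infty\to0$. With $\rho_*=s_*/(c\sigma_D^2)$, put
\[
\mathsf b_N=\frac{\lambda_B}{(1+\rho_*q_{\rho_*})\sqrt N}\sum_{j=1}^p\kappa_{3,j}(\theta_j-2\mu\beta_j).
\]
Then $\sqrt N(\hg-\gamma)-\mathsf b_N\xrightarrow{d}N(0,\sigma_*^2)$, and
\[
\sqrt N(\hg^{\rm c}-\gamma)\xrightarrow{d}N(0,\sigma_*^2).
\]
\end{theorem}

The shift $\mathsf b_N$ is bounded and vanishes for symmetric errors, but in general it does not tend to zero. The correction \eqref{corr} removes it without changing the limiting variance.

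\subsection{Unknown mediator covariance}

Now let the errors be Gaussian and fix $a\in(0,1)$. Let $\mathcal R$ be the minimax mean squared error for $\gamma$ over
\[
aI\preceq V\preceq I,\qquad \|\beta\|\le1,\qquad\|\theta\|\le1,\qquad\sigma_D\le1 .
\]
Put $c_+=\max(p/N,1)$, $z_0=c_+^{-1/2}$ and $z_1=(1-a)z_0$, and define
\[
\omega=\frac{\int_{z_1}^{z_0}\{s(s-z_1)(1-z_1s)\}^{-1/2}\,ds}{\int_{z_1}^{1}\{s(s-z_1)(1-z_1s)\}^{-1/2}\,ds},
\qquad h=\min\Big\{1,\ \Big|1-\frac pN\Big|+\frac1{\log N}\Big\}.
\]
Note that $\omega=1$ exactly when $p\le N$.

\begin{theorem}\label{thm:unknown}
Suppose that $Nr\le\bar\tau$. For all $N\ge N_0(a)$ and \emph{all} $p\ge1$,
\[
\mathcal R\asymp N^{-\omega}/h ,
\]
with constants that depend only on $a$ and $\bar\tau$.
\end{theorem}

The theorem has the following consequences.
\begin{itemize}
\item $\mathcal R=O(1/N)$ if and only if $\limsup p/N<1$.
\item If $|p-N|=O(N/\log N)$, then $\mathcal R\asymp(\log N)/N$.
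\item $\mathcal R\to0$ if and only if $\log c_+=o(\log N)$.
\end{itemize}
The exponent $\omega$ equals Lu's $\alpha(1/a,p/N)$, and the hyperbolic cosine filter in our upper bound is the one in \cite{Lu}. When $p/N$ stays in a compact subset of $(1,\infty)$, the regression form of the rate is his theorem, whose upper bound also covers non-Gaussian designs. When $p/N$ stays below a constant less than one, the rate is classical. The new cases are $p/N\to1$ and $p/N\to\infty$. We give a complete proof because these cases need bounds uniform in $p/N$.

\section{Numerical illustration}\label{sec:num}

Take the configuration used in \cite{LMS} to study tuning: a standard Gaussian design with $\fs_1=\fs_2=1/4$, $\fb=\ft=1/2$ and $\fg=1/4$. Then $f_5=2$, $c_1=1$, $c=1/3$ and $\tau=1$. The optimally tuned cross-fitted variance is $5.17$, while $\sigma_*^2/(1-\fs_2)=2.01$. These numbers are evaluations of the formulas above; we report no simulations.

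\section{Proof Outline}\label{sec:outline}

For Gaussian errors, the error of $\hg_\rho$ is essentially a linear form in a Gaussian vector independent of its coefficients, which gives Theorem~\ref{thm:clt}. Theorem~\ref{thm:eff} uses a mixture of Gaussian priors and bounds the two terms of \eqref{var} separately. For Theorem~\ref{thm:univ} we replace the columns of $E$ one at a time, following Lindeberg's method \cite{Chat}, and keep the single third-moment term that survives.

The upper bound in Theorem~\ref{thm:unknown} rests on a variance inequality for $U$-statistics that is uniform in $p/N$. For the lower bound we choose a prior on $V^{-1}$ whose posterior is exactly Gaussian. The problem then becomes the construction of a rational function that is large at zero and small on the sample spectrum, which we solve with functions of Zolotarev type \cite{Akh}.

\section{Discussion}

For Gaussian errors the results give the exact minimax constant when $V$ is known and the minimax order when it is not. Three limitations remain. Theorem~\ref{thm:univ} requires independent whitened coordinates and dense signals. The estimator behind Theorem~\ref{thm:unknown} uses the spectral bounds on $V$ and is not designed for fast computation. Finally, we have not treated the effect through an individual mediator.

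\begin{thebibliography}{99}
\bibitem{Akh} N. I. Akhiezer. \emph{Elements of the Theory of Elliptic Functions}. AMS, 1990.
\bibitem{AKK} T. Armstrong, M. Koles\'ar and S. Kwon. Bias-aware inference in regularized regression models. arXiv:2012.14823.
\bibitem{BS} Z. Bai and J. Silverstein. \emph{Spectral Analysis of Large Dimensional Random Matrices}. Springer, 2010.
\bibitem{BZ} P. Bellec and C.-H. Zhang. De-biasing convex regularized estimators and interval estimation in linear models. arXiv:1912.11943.
\bibitem{Chat} S. Chatterjee. A generalization of the Lindeberg principle. \emph{Ann. Probab.} 34, 2006.
\bibitem{CLM} X. Chen, L. Liu and R. Mukherjee. Method-of-moments inference for GLMs and doubly robust functionals under proportional asymptotics. arXiv:2408.06103.
\bibitem{DS} K. Davidson and S. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces I}, 2001.
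\bibitem{Dicker} L. Dicker. Variance estimation in high-dimensional linear models. \emph{Biometrika} 101, 2014.
\bibitem{GL} R. Gill and B. Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1, 1995.
\bibitem{IKT} K. Imai, L. Keele and D. Tingley. A general approach to causal mediation analysis. \emph{Psychol. Methods} 15, 2010.
\bibitem{KV} W. Kong and G. Valiant. Estimating learnability in the sublinear data regime. arXiv:1805.01626.
\bibitem{LMS} S. Lahiry, R. Mukherjee and P. Sur. Inference in high-dimensional linear mediation models. arXiv:2611.25864.
\bibitem{Lu} J. Lu. Optimal linear functional estimation for proportionally high-dimensional linear models. arXiv:2610.06875.
\bibitem{Ver} R. Vershynin. Spectral norm of products of random and deterministic matrices. \emph{Probab. Theory Related Fields} 150, 2011.
\bibitem{VG} N. Verzelen and E. Gassiat. Adaptive estimation of high-dimensional signal-to-noise ratios. arXiv:1602.08006.
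\bibitem{ZWZ} R. Zhou, L. Wang and S. D. Zhao. Estimation and inference for the indirect effect in high-dimensional linear mediation models. \emph{Biometrika} 107, 2020.
\end{thebibliography}

\appendix

\section{Deterministic equivalents and the limiting variances}

\subsection{Deterministic equivalents}

We drop the subscript $\rho$ from $H,q,\chi$. Let $\varepsilon_j$ be the $j$th column of $E$, so that $x_j=U^\top\varepsilon_j$. For deterministic $T$ and $f$ we use the standard bounds $x_j^\top Tx_j-\tr T=O_*(\|T\|_F)$ \cite[Lemma B.26]{BS} and $f^\top\varepsilon_j=O_*(\|f\|)$.

\begin{lemma}\label{lem:de}
Let Assumptions \ref{A1}--\ref{A2} hold and let $\rho$ be bounded. Put $\alpha=\alpha^0+\alpha'E^\top w$ and $\vartheta=\vartheta^0+\vartheta'E^\top w$, where $\alpha^0,\vartheta^0\in\R^p$ and $\alpha',\vartheta'\in\R$ are deterministic with bounded norms. Put $\xi=X\alpha+\xi^0$ and $\zeta=X\vartheta+\zeta^0$, where $\xi^0,\zeta^0$ are independent of $E$ and have norms $O_*(\sqrt N)$. Then $\tr H/N=q+O_*(N^{-1/2})$ and
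\[
J:=\frac{\xi^\top H\zeta}N-\chi\,\alpha^\top\vartheta=q\,\frac{(\xi^0)^\top\zeta^0}N+O_*(N^{-1/2}).
\]
\end{lemma}

\begin{proof}
By conditioning and bilinearity we may take $\xi^0,\zeta^0$ deterministic. A subscript $(j)$ indicates that column $j$, and the $j$th entries of $\alpha$ and $\vartheta$, have been removed. Put
\[
Q_j=\frac{x_j^\top H_{(j)}x_j}N,\quad \bar Q_j=\frac{\tr H_{(j)}}N,\quad
l=\frac{x_j^\top H_{(j)}\xi_{(j)}}N,\quad l'=\frac{x_j^\top H_{(j)}\zeta_{(j)}}N .
\]
Then $Q_j-\bar Q_j=O_*(N^{-1/2})$ and $|\bar Q_j-\tr H/N|\le1/N$. The Sherman--Morrison formula gives $1=\tr H/N+N^{-1}\sum_j\rho Q_j/(1+\rho Q_j)$. The left side of the first equation in \eqref{mp} has derivative at least one in $q$, so the first claim follows.

Let $\iota_j=|\alpha_j^0|+|\vartheta_j^0|+N^{-1/2}$. Then $\alpha_j,\vartheta_j=O_*(\iota_j)$ and $\sum_j\iota_j^2=O(1)$. The vectors $\alpha_jx_j$ are independent, and they are centered because $U^\top w=0$. The Marcinkiewicz--Zygmund inequality gives $\|\xi_{(j)}\|=O_*(\sqrt N)$, and likewise for $\zeta_{(j)}$. Hence $l,l'=O_*(N^{-1/2})$. By Sherman--Morrison again,
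\[
J-J_{(j)}=\frac{\alpha_j\vartheta_jQ_j+\alpha_jl'+\vartheta_jl-\rho ll'}{1+\rho Q_j}-\chi\alpha_j\vartheta_j .
\]
Expanding in $Q_j$ around $\bar Q_j$ yields
\begin{align}\label{incr}
J-J_{(j)}={}&\alpha_j\vartheta_j\Big(\frac{\bar Q_j}{1+\rho\bar Q_j}-\chi\Big)+\frac{\alpha_jl'+\vartheta_jl-\rho ll'}{1+\rho\bar Q_j}\nonumber\\
&+(Q_j-\bar Q_j)\frac{(\alpha_j-\rho l)(\vartheta_j-\rho l')}{(1+\rho\bar Q_j)^2}+O_*(\iota_j^2/N).
\end{align}
The second term is $O_*(\iota_jN^{-1/2})$, and the first and third are $O_*(\iota_j^2N^{-1/2})$. Burkholder's inequality for the Doob martingale of the columns gives $J-\E J=O_*(N^{-1/2})$.

The first two terms have degree at most two in $\varepsilon_j$, so their means do not change when $\varepsilon_j$ is replaced by a Gaussian vector. Replacing all the columns therefore changes $\E J$ by $O(N^{-1/2})$. For Gaussian $E$ the pair $(\alpha,\vartheta)$ is independent of $X$, and symmetry gives
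\[
\E[X^\top HX]/N=\E\Big[\frac{Q_1}{1+\rho Q_1}\Big]I,\qquad \E[HX]=0,\qquad \E H=\E[\tr H/N]\,I .
\]
These identities give the stated value of $\E J$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:compare}}

We have $1/r=\min_z\|A-Cz\|^2$. This is at most $\|A\|^2=O_P(m)$, and at least the sum of the two corresponding half-sample minima. The bounds on $Nr$ follow. Theorem~\ref{thm:clt}, applied conditionally on $B$ along subsequences, gives the studentized limit.

Write $\kappa=\kappa_1$. With integrals taken against the Mar\v cenko--Pastur law of ratio $c_1$, put $f=\int(x+\kappa)^{-1}$, $f_2=\int x(x+\kappa)^{-2}$ and $m_k=\int x^k(x+\kappa)^{-k}$. The function $h_1$ of \cite[Appendix A.2]{LMS} is built from functions satisfying $zg_1=-c_1/(1+g_2)$ and $zg_2=-1/(1+g_1)$. Differentiating these equations, and the equation $1/f=\kappa+1/(1+c_1f)$, gives
\[
(\kappa f)^4h_1=\frac{c_1f^4}{(1+c_1f)^2-c_1f^2}=-\partial_\kappa f-f^2=\frac{m_2-m_1^2}{\kappa^2}.
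\]
With $\rho=(\ft+\fg^2/\sB_1)/c_1$, their variance formula becomes
\[
\sigma_{\rm cf}^2=f_5\ft+\frac{\sB_1}{1-2\fs_2}\Big(\frac{f_2+\rho m_2}{m_1^2}-\rho\Big).
\]
By Cauchy--Schwarz, $m_1^2\le(f_2+\rho m_2)\int x(1+\rho x)^{-1}$, with equality at $\kappa=1/\rho$. The last integral is $\chi_\rho$ for the ratio $c_1$. The minimum of the bracket is therefore $1/\chi_\rho-\rho=1/q_\rho=v(c_1,c_1\rho)$. Finally, $c=\fs_1/(1-\fs_2)<c_1$ and
\[
\frac{\sigma_*^2}{1-\fs_2}\le f_5\ft+\frac{\fb+\fs_1f_5}{1-\fs_2}\,v(c,\ft),
\]
which gives the strict inequality. \qed

\section{Proofs of Main Theorems}

The lemmas stated in this appendix are proved in Appendix~\ref{app:lem}.

\subsection{Proof of Theorem~\ref{thm:clt}}

The first two steps do not use Gaussianity.

\paragraph{Step 1: linearization.}
Let $\rho$ be deterministic and bounded. Apply Lemma~\ref{lem:de} with
\begin{equation}\label{choice}
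\alpha=\hb,\qquad\vartheta=\theta-\mu\hb,\qquad\xi=X\hb,\qquad\zeta=X\vartheta+\delta .
\end{equation}
We have $\|\hb\|^2=\|\beta\|^2+pr+O_*(N^{-1/2})$, and hence $\hb^\top\vartheta=O_*(N^{-1/2})$. The lemma gives $\xi^\top H\zeta/N=O_*(N^{-1/2})$ and $\xi^\top H\xi/N=\chi\|\hb\|^2+O_*(N^{-1/2})$. Since $\hg_\rho=\|\hb\|^2(\mu+\xi^\top H\zeta/\xi^\top H\xi)$,
\begin{equation}\label{lin}
\sqrt N(\hg_\rho-\gamma)=F+o_P(1),\qquad F:=\sqrt N\big(J/\chi+w^\top E\theta\big)=O_*(1).
\end{equation}

\paragraph{Step 2: the tuning parameter.}
Lemma~\ref{lem:de} with $\xi=\zeta=y$ and $\rho\in\{0,1\}$ shows that $\hat t-\|\theta\|^2$ and $\hat\sigma_D^2-\sigma_D^2$ are $O_*(N^{-1/2})$. Together with \eqref{lin} at $\rho=0$, this gives
\[
\hat\rho-\rho_N=O_P(N^{-1/2}),\qquad \rho_N:=\frac{N(\|\theta\|^2-\gamma\mu)}{p\sigma_D^2}\to\rho_*.
\]
Multiplying \eqref{mp} by $\sigma_D^2/q$ shows that $\sigma_D^2/q_{\rho_*}\to v(c,s_*)$. Hence $\hat\sigma_*^2$ is consistent.

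We use an elementary fact about difference quotients. Suppose that random functions on a compact interval converge pointwise in probability to a smooth function, and that their second derivatives are uniformly $O_P(1)$. Then their first derivatives converge uniformly in probability.

By \cite{Ver}, $\E\|U^\top E\|\lesssim\sqrt N+\sqrt p$ whenever $E$ has independent centered entries with bounded fifth moments. The denominator in \eqref{est} is decreasing in $\rho$. It follows that $\partial_\rho^2\hg_\rho$ is uniformly $O_P(1)$ on $[0,\rho_*+1]$. By \eqref{lin} and the fact above, $\sup|\partial_\rho\hg_\rho|=o_P(1)$ on that interval. Thus
\begin{equation}\label{tune}
\sqrt N(\hg-\hg_{\rho_N})=o_P(1).
\end{equation}

\paragraph{Step 3: Gaussian errors.}
Condition on $\hb$ and put $u=\hb/\|\hb\|$. Let $x_0=Xu$, and let $X'$ and $\theta'$ be the components of $X$ and $\theta$ in an orthonormal basis of $u^\perp$. Then $y=(u^\top\theta)x_0+e$ with $e=X'\theta'+\delta$, and $x_0\sim N(0,I_N)$ is independent of $(\hb,X',e)$. Moreover $\|\theta'\|^2\to s_*$. Define $H'$ from $X'$ as in \eqref{est}. Since $Hx_0$ is a multiple of $H'x_0$,
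\begin{equation}\label{exact}
\hg_\rho-\gamma=\|\hb\|\,\frac{x_0^\top H'e}{x_0^\top H'x_0}+(\hb-\beta)^\top\theta .
\end{equation}
Let $q$ and $\chi$ now denote their limiting values. By Lemma~\ref{lem:de}, $x_0^\top H'x_0/N\to q$ and $e^\top H'e/N\to s_*\chi+\sigma_D^2q$. We have $H'^2=\partial_\rho(\rho H')$ and $\rho\chi=(1-q)/c$. The fact in Step 2 therefore gives, at $\rho=\rho_N$,
\[
\|H'e\|^2/N\to\sigma_D^2q+(\sigma_D^2\rho_*-s_*/c)\,\partial_\rho q=\sigma_D^2q .
\]
Given $(\hb,X',e)$, the variable $x_0^\top H'e$ is $N(0,\|H'e\|^2)$. So $\sqrt N$ times the first term of \eqref{exact} converges to $N(0,(\fb+c\tau)\sigma_D^2/q)$ and is asymptotically independent of $\hb$. The second term is exactly $N(0,r\|\theta\|^2)$. The theorem follows from \eqref{tune}. \qed

\subsection{Proof of Theorem~\ref{thm:eff}}

\begin{lemma}\label{lem:red}
Let the errors be Gaussian, let $(\beta,\theta,V,\sigma_D)$ range over a bounded set, and let $(\beta_C,\theta_A,\theta_C)$ be free. Then restricting to estimators based on $(\hb,X,y)$ does not change the minimax mean squared error for $\gamma$.
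\end{lemma}

\paragraph{Upper bound.}
For $\bar\rho>0$,
\[
\sup_{\rho\le\bar\rho}|x_0^\top H'e|\le|x_0^\top e|+\int_0^{\bar\rho}|x_0^\top(\partial_\rho H')e|\,d\rho=O_*\big((1+\bar\rho)\sqrt N\big).
\]
Also $x_0^\top H'x_0\ge\|x_0\|^2/(1+\bar\rho\|X'\|^2/N)$. By \eqref{exact}, the $L^8$ norm of $\sup_{\rho\le\bar\rho}\sqrt N|\hg_\rho-\gamma|$ is $O((1+\bar\rho)^2)$. For a large constant $\bar\rho$, Step 2 above gives $\mathbb P(\hat\rho>\bar\rho)=O(1/N)$, and always $\hat\rho\le\log N$. Hence $\sqrt N(\hg-\gamma)$ has a bounded fourth moment. Theorem~\ref{thm:clt} applies along every sequence of parameters whose signal strengths converge, and \eqref{var} is continuous. This proves the upper bound.

\paragraph{Lower bound.}
By continuity we may assume that $\fg^2<\fb\ft$. By Lemma~\ref{lem:red} we may assume that $\tilde\gamma$ is a bounded function of $(\hb,X,y)$.

Draw independent hyperparameters $(\sB,\nu,s)$ from small neighborhoods of $\fb+c\tau$, $\fg/(\fb+c\tau)$ and $s_*$. Their densities do not depend on $N$ and are squares of smooth compactly supported functions. Put
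\[
\Gamma=\begin{pmatrix}\sB&\nu\sB\\ \nu\sB&s+\nu^2\sB\end{pmatrix},
\]
and let the pairs $(\beta_j,\theta_j)$ be i.i.d.\ $N(0,\Gamma/p-re_1e_1^\top)$. This covariance is positive definite for large $N$. The pairs $(\hb_j,\theta_j)$ are then i.i.d.\ $N(0,\Gamma/p)$. The prior mass outside $\mathcal N_\eta$ is exponentially small, so it suffices to bound the Bayes risk.

Put $Z=(\hb-\beta)^\top\theta$ and $\bar Z=\E[Z\mid\hb,\theta]$. Given $(\hb,\theta)$, the variable $Z$ is independent of $(X,y)$. Therefore
\begin{equation}\label{bayes}
\E(\tilde\gamma-\gamma)^2=r\,\E\|\theta\|^2-\E\bar Z^2+\E(\tilde\gamma-\hb^\top\theta+\bar Z)^2 .
\end{equation}
For a smooth test function $\varphi$, Gaussian integration by parts gives
\[
\E[Z\varphi(\hb,\theta)]=r\,\frac d{dt}\E\,\varphi(\hb+t\theta,\theta)\Big|_{t=0}.
\]
The law of $(\hb+t\theta,\theta)$ is the same Gaussian mixture, with $\Gamma$ moved along a smooth flow. The score $S(\Gamma)$ of the hyperprior under this flow is square integrable and does not depend on $N$. Thus $\bar Z=r\,\E[S\mid\hb,\theta]$, and $\E\bar Z^2=O(N^{-2})$.

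Now condition on $(\hb,\sB,s,X)$ and use the notation of \eqref{exact}. The parameter $\psi=u^\top\theta$ equals $\nu\|\hb\|$ plus independent noise, so its prior Fisher information is at most $C/\|\hb\|^2$. Independently of $\psi$, we have $\theta'\sim N(0,sI/p)$. Hence
\[
y\mid\psi\sim N(\psi x_0,\Sigma),\qquad\Sigma=\sigma_D^2I+sX'X'^\top/p .
\]
The van Trees inequality \cite{GL} bounds the Bayes risk for $\psi$ below by the reciprocal of the sum of the model and prior informations. So
\[
\E(\tilde\gamma-\hb^\top\theta)^2\ge\E\,\frac{\|\hb\|^2}{x_0^\top\Sigma^{-1}x_0+C/\|\hb\|^2}.
\]
By Lemma~\ref{lem:de}, $x_0^\top\Sigma^{-1}x_0/N\to1/v(c,s)$. Fatou's lemma and \eqref{bayes} now give
\[
\liminf N\,\E(\tilde\gamma-\gamma)^2\ge\E\big[\tau(s+\nu^2\sB)+\sB\,v(c,s)\big].
\]
The right side tends to $\sigma_*^2$ as the hyperprior shrinks. \qed

\subsection{Proof of Theorem~\ref{thm:univ}}

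Take $\rho=\rho_N$ and use the choice \eqref{choice}. Thus $\alpha^0=\beta$, $\alpha'=1$, $\vartheta^0=\theta-\mu\beta$ and $\vartheta'=-\mu$. By hypothesis $\sum_j\iota_j^3\to0$, and $\sum_j\iota_j=O(\sqrt N)$. By \eqref{lin} and \eqref{tune} it suffices to study $F$. All the estimates below remain valid when some of the columns are Gaussian.

\paragraph{Step 1: entrywise bounds.}
Fix $j$ and put $\tilde H=UH_{(j)}U^\top$. Let $g$ be either $UH_{(j)}\xi_{(j)}/N$ or $UH_{(j)}\zeta_{(j)}/N$, so that $g^\top\varepsilon_j$ is $l$ or $l'$. Apply Lemma~\ref{lem:de} to the other $p-1$ columns, with one or both of its vectors equal to $\sqrt{N/P_{ii}}\,U^\top e_i$. This gives
\[
\tilde H_{ii}=qP_{ii}+O_*(P_{ii}N^{-1/2}),\qquad g_i=O_*(P_{ii}^{1/2}/N).
\]
Since $\sum_iP_{ii}^2\le N$, we get $\|g\|_\infty\le\|g\|_4=O_*(N^{-3/4})$. The same lemma with the deterministic vector $U^\top(P_{ii})_{i\le m}$ gives $\sum_iP_{ii}g_i=O_*(N^{-1/2})$. As $\sum_iP_{ii}|w_i|\le\sqrt{Nr}$, we obtain
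\begin{equation}\label{diag}
\sum_i\tilde H_{ii}w_i=q\lambda_B+O_*(N^{-1/2}),\qquad\sum_i\tilde H_{ii}g_i=O_*(N^{-1/2}).
\end{equation}

\paragraph{Step 2: replacing one column.}
Write $F=F_{(j)}+\Delta_j$, where $F_{(j)}$ does not involve column $j$ and
\[
\Delta_j=\sqrt N\{(J-J_{(j)})/\chi+\theta_jw^\top\varepsilon_j\}=O_*(\iota_j).
\]
Let $\Delta_j^G$ be the same increment with a Gaussian column, and let $\E_j$ denote expectation over column $j$.

We first compare means. Only the third term of \eqref{incr} and the remainder can contribute to the difference. The factors $\alpha_j-\rho l$ and $\vartheta_j-\rho l'$ are affine in $\varepsilon_j$, with slopes of the form $\alpha'w-\rho g$ and $\vartheta'w-\rho g$. For vectors $f,f'$ independent of $\varepsilon_j$,
\[
\E_j[(Q_j-\bar Q_j)f^\top\varepsilon_j]=\frac{\kappa_{3,j}}N\sum_i\tilde H_{ii}f_i,\qquad
\big|\E_j[(Q_j-\bar Q_j)(f^\top\varepsilon_j)(f'^\top\varepsilon_j)]\big|\lesssim\frac{\|f\|\|f'\|}N .
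\]
With \eqref{diag} this yields
\[
\E_j\Delta_j-\E_j\Delta_j^G=b_j+O_*(\iota_j^2N^{-1/2}),\qquad
b_j=\frac{\kappa_{3,j}\lambda_B(\theta_j-2\mu\beta_j)}{(1+\rho q)\sqrt N}=O(\iota_j^2).
\]

We next compare second moments. By \eqref{incr}, up to $O_*(\iota_j^2)$ the increment is a linear form in $\varepsilon_j$ with coefficient norm $O_*(\iota_j)$, plus three terms $\sqrt N(f^\top\varepsilon_j)(g^\top\varepsilon_j)$. In each of these terms $\|f\|=O_*(N^{-1/2})$ and $g$ is as in Step 1. The third and fourth cumulants enter the second moment only through sums over a single index $i$, which contain one and two factors $g_i$ respectively. Hence
\[
\E_j\Delta_j^2-\E_j(\Delta_j^G)^2=O_*(\iota_jN^{-3/4}+N^{-3/2}+\iota_j^3).
\]

Replace the columns one at a time, removing the shift $b_j$ at step $j$. For $\varphi$ with three bounded derivatives, Taylor expansion gives
\[
\Big|\E\varphi\Big(F-\sum_jb_j\Big)-\E\varphi(F^G)\Big|\lesssim N^{-1/4}+\sum_j\iota_j^3\to0 .
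\]
Here $F^G$ is $F$ for Gaussian $E$, which converges to $N(0,\sigma_*^2)$ by Theorem~\ref{thm:clt}. Since $\sum_jb_j=\mathsf b_N+o(1)$, the first claim follows.

\paragraph{Step 3: the correction.}
Put $\alpha_j^\dagger=\sqrt N(\|x_j\|^2/N-1)\hb_j=O_*(\iota_j)$ and $\xi^\dagger=\sum_j\alpha_j^\dagger x_j$. Then
\[
(1+\hat\rho q_{\hat\rho})\sqrt N(\hg-\hg^{\rm c})=(\xi^\dagger)^\top\{\zeta-(\hat\mu-\mu)\xi\}/N .
\]
Since $\E x_jx_j^\top=I$, we have $\|\E\alpha_j^\dagger x_j\|\lesssim\iota_j$. Hence $\|\xi^\dagger\|=O_P(\sqrt N)$, and the term containing $\hat\mu-\mu$ is $o_P(1)$. So is $(\xi^\dagger)^\top\delta/N$, by independence.

The vectors $\vartheta_kx_k$ are centered, and their covariances have norm $O(\iota_k^2)$. Split each $\alpha_j^\dagger x_j$ into its mean and a centered part. Both resulting pieces of $N^{-1}\sum_{j\ne k}\alpha_j^\dagger\vartheta_kx_j^\top x_k$ then have second moment $O(1/N)$.

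The diagonal terms sum to $\sum_j\alpha_j^\dagger\vartheta_j+O_*(N^{-1/2})$. This sum has variance $O(\sum_j\iota_j^4)=o(1)$. By the moment formulas of Step 2, with $P$ in place of $\tilde H$, its mean is $\lambda_BN^{-1/2}\sum_j\kappa_{3,j}(\theta_j-2\mu\beta_j)+o(1)$. Thus $\sqrt N(\hg-\hg^{\rm c})=\mathsf b_N+o_P(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:unknown}}

All constants and $o(1)$ terms in this proof are uniform in $p$.

\subsubsection{A conformal map}

On the upper half-plane define
\[
\Theta(z)=\varsigma\int_{z_1}^z\frac{ds}{\sqrt{s(s-z_1)(1-z_1s)}},
\]
where $\varsigma>0$ is chosen so that $\Theta(0)=\ii\pi$. Since $z_1\le1-a$, we have $\varsigma\asymp1$. Put $L=\Theta(1)$ and $\Theta_0=\Theta(z_0)=\omega L$. On the unit circle, $d\Theta(e^{\ii\phi})=\ii\varsigma|1-z_1e^{\ii\phi}|^{-1}d\phi$. By the Schwarz--Christoffel theorem, $\Theta$ therefore maps the upper half-disc onto the rectangle $(0,L)\times(0,\pi)$. It sends $[0,z_1]$ to the left side and the semicircle to the right side. Direct bounds on the integrand give
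\begin{equation}\label{conf}
\Theta_0\asymp1,\qquad L\asymp1+\log c_+,\qquad L-\Theta_0\lesssim c_+-1,\qquad|\Theta'(z)|\asymp1\ \text{ for }\big||z|-1\big|\le a/2 .
\end{equation}
These estimates also give the three consequences listed after the theorem.

\subsubsection{Upper bound}

Suppose first that $p\le N(1-1/\log N)$, and let $\tilde\theta$ be the least squares estimator. The risk of $\hb^\top\tilde\theta$ is at most $r+\E[\hb^\top V^{-1}\hb]/(N-p-1)\lesssim1/(Nh)$.

From now on let $p>N(1-1/\log N)$. Write $X_i$ for the rows of $X$, and define
\[
\tilde\theta=\sum_{j<k_1}b_j\operatorname{avg}\,(I-X_{i_1}X_{i_1}^\top)\cdots(I-X_{i_j}X_{i_j}^\top)X_{i_0}y_{i_0},
\]
where each average is over distinct indices. Then $\E\tilde\theta=\sum_{j<k_1}b_j(I-V)^jV\theta$.

\begin{lemma}\label{lem:U}
If $k_1\lesssim\log N$, then $\operatorname{Var}(u^\top\tilde\theta)\lesssim N^{-1}\|u\|^2\sum_jc_+^jb_j^2$ for every $u\in\R^p$.
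\end{lemma}

Put $k=\lfloor\log N/(2L)\rfloor$ and
\[
\Phi(z)=\frac{\cosh k\Theta(z)}{\cosh k\Theta_0},\qquad G(z)=\frac{1-\Phi(z)}{1-z/z_0}=\sum_{j\ge0}g_jz^j .
\]
The function $\Phi$ is real on $(-1/z_1,1/z_1)$, so by reflection $\Phi$ and $G$ are analytic in $|z|<1/z_1$. By \eqref{conf}, $|\Phi|\lesssim N^{-\omega/2}$ on $[0,z_1]$, and $|\Phi|\lesssim N^{(1-\omega)/2}$ on $|z|\le1+a/(2k+2)$. Cauchy's estimate then gives, on the unit circle,
\[
|G(e^{\ii\phi})|\lesssim z_0N^{(1-\omega)/2}\min\Big\{k+1,\ \frac1{1-z_0+|\phi|}\Big\},\qquad|\phi|\le\pi .
\]
By Parseval's identity, $\sum_jg_j^2\lesssim N^{1-\omega}/(c_+h)$.

Take $b_j=g_jz_0^j$ and $k_1=\lceil\log N/\log(1/(1-a))\rceil$. The substitution $z=z_0(1-t)$ maps $t\in[a,1]$ onto $[0,z_1]$, and $1-tG(z)=\Phi(z)$. Truncating $G$ at degree $k_1$ changes it on $[0,z_1]$ by $O(N^{-1}(\sum_jg_j^2)^{1/2})$. Hence $\|\E\tilde\theta-\theta\|^2\lesssim N^{-\omega}/h$. The vector $\hb$ is independent of $\tilde\theta$, and $\E\|\hb\|^2\lesssim c_+$. Lemma~\ref{lem:U} now gives
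\[
\E(\hb^\top\tilde\theta-\gamma)^2\lesssim\frac{c_+}N\sum_jg_j^2+(1+r)\|\E\tilde\theta-\theta\|^2+r\lesssim N^{-\omega}/h .
\]

\subsubsection{Lower bound}

Fix $\beta=e_1$ and $\sigma_D=1$. Then $(\hb-e_1)/\sqrt r$ is one more $N(0,V)$ row. By Lemma~\ref{lem:red}, it suffices to bound the risk for $\gamma=\theta_1$ in the regression $y=X\theta+\delta$ with $n=N+1$ rows. Put $N_*=c_+N$ and
\[
\lambda_0=\frac a{1-a}-\frac a{c_+}\asymp1,\qquad \mathcal I=\{x\ge0:\ |x-1-z_0^2|\le z_0(2+10N^{-1/4})\}.
\]

\begin{lemma}\label{lem:R}
There is a real rational function $R(x)=\nu_0+\sum_{l=1}^{k_*}\nu_l\lambda_l/(x+\lambda_l)$, with $k_*\lesssim\log^2N$ and $\nu_l\ne0$ for $l\ge1$, such that
\begin{enumerate}
\item[(i)] $\log^{-2}N\lesssim\lambda_l-\lambda_0\lesssim\log^2N$, and $\sum_{l\ge1}|\nu_l|/\sqrt{\lambda_l-\lambda_0}\lesssim1$;
\item[(ii)] $h^{-1/2}N^{-\omega/2}\lesssim R(0)\lesssim1$;
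\item[(iii)] $R(x)^2\lesssim h/\{N(h^2+x)\}$ for $x\in\mathcal I$.
\end{enumerate}
\end{lemma}

Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_{k_*})$. Consider a random $W\in\R^{p\times k_*}$ whose first row is a fixed vector $\alpha^\top$ and whose remaining block $W'$ has density proportional to
\begin{equation}\label{prior}
\det(I+W^\top W)^{-n/2}\exp\Big(-\frac{N_*}2\tr(W'\Lambda W'^\top)\Big).
\end{equation}

\begin{lemma}\label{lem:prior}
There are $\alpha,\xi\in\R^{k_*}$ with $\alpha_l\xi_l=\nu_l$ such that, with probability $1-o(1)$, $\|W\|^2\le1/a-1$ and $\|\nu_0e_1+W\xi\|\lesssim1$.
\end{lemma}

For a small constant $\eta$, define two priors by
\[
V=(I+WW^\top)^{-1},\qquad\theta=\pm\eta(\nu_0e_1+W\xi).
\]
Under them $\gamma=\pm\eta R(0)$ exactly. On the event $\mathcal G$ of Lemma~\ref{lem:prior}, the parameters lie in the required class.

Write $X=[x_0\;X']$ and $K=X'X'^\top/N_*$. The law of $X$ is the same under both priors. The determinant in \eqref{prior} cancels the one in the likelihood of $X$. Given $X$, the columns of $W'$ are therefore independent Gaussian vectors, and the $l$th has mean $-\alpha_l(X'^\top X'+N_*\lambda_lI)^{-1}X'^\top x_0$. It follows that $\E[XWe_l\mid X]=\alpha_l\lambda_l(K+\lambda_lI)^{-1}x_0$. Thus, given $X$, the response $y$ is Gaussian with mean $\pm\eta R(K)x_0$ and a common covariance that is at least $I$. The total variation distance between the two laws of $(X,y)$ is at most
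\begin{equation}\label{tv}
\E\min\{1,\eta\|R(K)x_0\|\}.
\end{equation}

The singular values of a standard Gaussian $n\times p'$ matrix are at most $\sqrt{p'}+\sqrt n+t$, and for $p'\ge n$ at least $\sqrt{p'}-\sqrt n-t$, except with probability $2e^{-t^2/2}$ \cite{DS}. We have $V\preceq I$, and $V$ is the identity on a subspace of $e_1^\perp$ of dimension at least $p-1-k_*$. Taking $t=N^{1/4}$ shows that the spectrum of $K$ lies in $\mathcal I$ with probability $1-o(1)$. On that event, (iii) gives
\[
\|R(K)x_0\|^2\lesssim\frac hN\,x_0^\top(h^2I+K)^{-1}x_0 .
\]

We claim that, given $W$ in $\mathcal G$, the last quadratic form has mean $O(N/h)$. This is clear if $h\ge1/8$. Otherwise $N_*\le2N$. Write $x_0=X'f+\varepsilon$, where $\|f\|\le1/a$ and $\varepsilon$ is independent of $X'$ with i.i.d.\ Gaussian entries of variance at most one. The mean is then at most $N_*/a^2+\E\tr(h^2I+K)^{-1}$. Let $K_0$ be the leading block of $K$ of size $n_0=\lfloor(1-2h)N\rfloor$. Since $p\ge(1-h)N$, eigenvalue interlacing and the inverse Wishart mean give
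\[
\E\tr(h^2I+K)^{-1}\le\frac{n-n_0}{h^2}+\E\tr K_0^{-1}\le\frac{n-n_0}{h^2}+\frac{N_*n_0}{a(p-2-n_0)}\lesssim\frac Nh .
\]

So \eqref{tv} is at most $C\eta+o(1)$. For small $\eta$, any estimator errs by at least $\eta R(0)$ with probability at least $1/3$ under one of the two priors. Since $\mathbb P(\mathcal G)\to1$, we conclude that $\mathcal R\ge\eta^2R(0)^2/4\gtrsim N^{-\omega}/h$. \qed

\section{Proofs of the technical lemmas}\label{app:lem}

\begin{proof}[Proof of Lemma~\ref{lem:red}]
The data are equivalent to $(\hb,X,y,S)$, where $S$ collects the least squares coefficients of $C$ in the regression of $M$ on $B$ and all the coefficients in the regression of $Y$ on $B$. For fixed $(\beta,\theta)$ we have $S=S_0+\mathsf n$. Here $S_0$ ranges over the whole space as $(\beta_C,\theta_A,\theta_C)$ varies, and the law of $(\hb,X,y,\mathsf n)$ does not depend on $S_0$.

Give $S_0$ the prior $N(0,t^2I)$. Replacing $S$ by an independent $N(0,t^2I)$ vector changes the law of the data by at most $\E\|\mathsf n\|/t$ in total variation. This tends to zero uniformly as $t\to\infty$. Estimators may be taken bounded, and randomization does not reduce quadratic risk, so the claim follows.
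\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:U}]
Take $V=\operatorname{diag}(t_1,\dots,t_p)$ and $\|u\|=1$, and put $b_j=0$ for $j\ge k_1$. For one observation let $Z=(V^{-1/2}X_1,\delta_1/\sigma_D)\sim N(0,I_{p+1})$ and $\Xi=ZZ^\top-I$. Put $v=(V^{1/2}\theta,\sigma_D)$, so that $\|v\|^2\le2$. Then
\[
(X_1X_1^\top-V)_{ij}=\sqrt{t_it_j}\,\Xi_{ij},\qquad (X_1y_1-V\theta)_i=\sqrt{t_i}\,(\Xi v)_i .
\]
Expand each factor of $\tilde\theta$ around its mean. This writes $u^\top(\tilde\theta-\E\tilde\theta)$ as a sum of orthogonal degenerate $U$-statistics of orders $\ell=1,\dots,k_1$, with kernels
\[
\sum_{i_0,\dots,i_\ell}f_\ell(i_0,\dots,i_\ell)\,\Xi^{(1)}_{i_0i_1}\cdots\Xi^{(\ell)}_{i_{\ell-1}i_\ell}.
\]
Only $i_\ell$ may equal $p+1$, and
\[
f_\ell=(-1)^{\ell-1}u_{i_0}t_{i_0}^{-1/2}v_{i_\ell}\,\E\big[b_{S_{\ell-1}}-\mathbf 1\{i_\ell\le p\}\,b_{S_\ell}\big].
\]
Here $S_k=k+\Gamma_0+\dots+\Gamma_k$, where the $\Gamma_s$ are independent and $\mathbb P(\Gamma_s=j)=t_{i_s}(1-t_{i_s})^j$ for $j\ge0$.

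Write $\mathcal B=\sum_jc_+^jb_j^2$. Draw $i_0$ with probabilities $u_i^2$, draw $i_1,i_2,\dots$ uniformly, and draw a last index $i_*$ with probabilities proportional to $v_i^2$. Let $\Gamma_*$ be the geometric variable of $i_*$, or zero if $i_*=p+1$. Jensen's inequality gives
\[
\|f_\ell\|_F^2\lesssim p^{\ell-1}\,\E\big[b_{S_{\ell-1}}^2+b_{S_{\ell-1}+1+\Gamma_*}^2\big].
\]
Both subscripts are strictly increasing in $\ell$ and at least $\ell-1$. Since $p/N\le c_+$ and $c_+\ge1$,
\begin{equation}\label{frob}
\sum_\ell N^{1-\ell}\|f_\ell\|_F^2\lesssim\mathcal B,\qquad|f_\ell|\lesssim|u_{i_0}||v_{i_\ell}|\,(c_+^{1-\ell}\mathcal B)^{1/2}.
\end{equation}

We have $\E\,\Xi_{ij}\Xi_{kl}=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$. The variance of the statistic of order $\ell$ is therefore $\{N(N-1)\cdots(N-\ell+1)\}^{-1}\le2N^{-\ell}$ times a sum of contractions of $f_\ell$ with itself. There is one contraction for each of the $2^\ell\ell!$ ways of gluing, with orientations, the edges of one path of length $\ell$ to those of another. The identity and the reversal each contribute at most $\|f_\ell\|_F^2$.

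In a general gluing, the identified vertices form some closed loops and two open chains. Each loop gives a free index, and the two chains together contribute at most $\|u\|^2\|v\|^2$. Call an interior vertex of the first path a \emph{break} if it does not lie in a loop with exactly two vertices. Any longer loop contains at least two breaks, so a gluing with $j$ breaks has at most $\ell-1-j/2$ loops. The breaks cut the first path into $j+1$ segments, each glued to a consecutive segment of the second path. Hence there are at most $\binom{\ell-1}j(j+1)!\,2^{j+1}\le2(2\ell^2)^j$ such gluings, and $j=0$ gives only the identity and the reversal.

By \eqref{frob}, the gluings with $j\ge1$ contribute at most
\[
C\,\frac{\mathcal B}N\sum_{j\ge1}\Big(\frac{2\ell^2}{\sqrt p}\Big)^j\lesssim\frac{\mathcal B\,\ell^2}{N\sqrt p}
\]
to the variance of order $\ell$. Summing over $\ell\le k_1$ and using $k_1^3\le\sqrt p$ proves the lemma.
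\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:R}]
The map $x(z)=1+z_0^2-z_0(z+1/z)$ sends the upper half-disc onto the upper half-plane. It sends $z_0$ to $0$ and $(0,z_1)$ to $(-\infty,-\lambda_0)$. Regard $\Theta$ as a function of $x$, and for $j\ge1$ put
\[
Z_j=\sum_{n'\in\mathbb Z}\operatorname{sech}\{j(\Theta+2n'L)\}.
\]
As a function of $\Theta$ this is even, has periods $2L$ and $2\pi\ii$, and is real on the real axis. It is therefore real on the boundary of the rectangle, and by reflection it is a real rational function of $x$. It is $O(1)$ at $x=\infty$, where $\Theta=\ii\pi$. Its poles are simple and lie at $\Theta=\ii\pi(2l-1)/(2j)$ for $1\le l\le j$. Their residues in the variable $\Theta$ have modulus $1/j$.

For $z\in(0,z_1)$ and $\lambda=-x(z)$, direct calculation gives
\[
\lambda\asymp\frac{z_0}z,\qquad\lambda-\lambda_0\asymp\frac{z_1-z}z,\qquad\Big|\frac{dx}{d\Theta}\Big|\asymp\lambda\sqrt{\lambda-\lambda_0}.
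\]
Also $\operatorname{Im}\Theta\asymp\sqrt{1-z/z_1}$ and $\pi-\operatorname{Im}\Theta\asymp\sqrt{z/z_1}$. So the $j$ poles of $Z_j$ satisfy $j^{-2}\lesssim\lambda_l-\lambda_0\lesssim j^2$, and their coefficients satisfy $|\nu_l|\asymp\sqrt{\lambda_l-\lambda_0}/j$.

Put $k=\lceil\log N/(2L)\rceil$ and $k'=\min\{\lceil1/h\rceil,\lceil k/2\rceil\}$. By \eqref{conf}, $k'\asymp1/h$ and $(k'-1)(L-\Theta_0)\lesssim1$. Define
\[
R=\sqrt h\sum_{j=k-k'+1}^ke^{(j-k)L}Z_j ,
\]
listing repeated poles separately. The weights have a bounded sum, so (i) holds.

At $x=0$ we have $\Theta=\Theta_0$, every term of $Z_j$ is positive, and $e^{-j\Theta_0}\le Z_j(0)\lesssim1$. Thus $R(0)\lesssim1$ and
\[
R(0)\ge\sqrt h\,e^{-k\Theta_0}\sum_{j=0}^{k'-1}e^{-j(L-\Theta_0)}\gtrsim h^{-1/2}N^{-\omega/2},
\]
which is (ii).

For $x\in\mathcal I$ we have $1-|z|\lesssim N^{-1/8}$. Write $\Theta=L-\phi$, where $0\le\operatorname{Re}\phi\lesssim N^{-1/8}$ and $|\operatorname{Im}\phi|\le\pi$. Then $e^{jL}Z_j=2(e^{j\phi}+e^{-j\phi})+O(e^{-2jL})$. Summing the geometric series gives
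\[
|R(x)|\lesssim\sqrt{h/N}\,\min\{k',1/|\phi|\}.
\]
Finally, $x=(1-z_0)^2-z_0(z-1)^2/z\lesssim h^2+|\phi|^2$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prior}]
Put $A_0=1/a-1=1/(\lambda_0+a/c_+)$, and define
\[
d_l=A_0-\frac1{\lambda_l+a/c_+}\asymp\frac{\lambda_l-\lambda_0}{\lambda_l},\qquad
\pi_l=\frac{|\nu_l|}{\sqrt{\lambda_l-\lambda_0}},\qquad\bar\pi=\sum_l\pi_l\lesssim1 .
\]
Choose $\alpha_l^2=d_l\pi_l/(2\bar\pi)$ and $\xi_l=\nu_l/\alpha_l$. Then $\sum_l\alpha_l^2/d_l=1/2$, so $\alpha\alpha^\top\preceq\frac12\operatorname{diag}(d_l)$. Consequently
\begin{equation}\label{slack}
\alpha\alpha^\top+(\Lambda+aI/c_+)^{-1}\preceq\Big(A_0-\tfrac12\min_ld_l\Big)I,\qquad\xi_l^2\lesssim\bar\pi\pi_l\lambda_l .
\end{equation}

Put $G=W'^\top W'$ and $T=W^\top W=\alpha\alpha^\top+G$, and let
\[
S=\Lambda+\frac n{N_*}(I+T)^{-1},\qquad\Delta=GS-\frac{p-1}{N_*}I .
\]
The determinant factor in \eqref{prior} decreases along rays from the origin. Hence $N_*\tr(\Lambda G)$ is stochastically dominated by a $\chi^2$ variable with $k_*(p-1)$ degrees of freedom, and $\E\|G\|^2\lesssim k_*^2$. The gradient of the negative log density is $N_*W'S$. Integration by parts gives
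\[
N_*\,\E\Delta_{ij}^2=\E\sum_bW'_{bi}\frac{\partial\Delta_{ij}}{\partial W'_{bj}}\lesssim\E\big[\|G\|(1+\|\Lambda\|)+\|G\|^2\big],
\]
because the derivative of $G$ along this vector field has norm at most $2\|G\|$. So $\E\|\Delta\|_F^2$ is at most a power of $\log N$ divided by $N$, and $\|\Delta\|\le N^{-1/3}$ with probability $1-o(1)$. On this event
\[
G\preceq S^{-1}+CN^{-1/3}I .
\]

Suppose that $t=\|T\|>A_0$ on this event. Then
\[
S\succeq\Lambda+\frac I{c_+(1+t)}\succeq\frac{A_0}t\Big(\Lambda+\frac a{c_+}I\Big).
\]
By \eqref{slack}, $t\le t-\frac12\min_ld_l+CN^{-1/3}$. This is impossible for large $N$, since $\min_ld_l\gtrsim\log^{-2}N$. Hence $\|W\|^2\le A_0$.

Finally, $\xi^\top G\xi\le\xi^\top\Lambda^{-1}\xi+CN^{-1/3}\|\xi\|^2\lesssim1$ by \eqref{slack}. Therefore $\|\nu_0e_1+W\xi\|^2=R(0)^2+\xi^\top G\xi\lesssim1$.
\end{proof}

\end{document}
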